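\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\RNC}{\mathbf{RNC}}
\newcommand{\ACIT}{\mathbf{ACIT}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vbeta}{\boldsymbol{\beta}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\vzeta}{\boldsymbol{\zeta}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\sift}{\mathrm{sift}}
\newcommand{\ind}{\mbox{}\hspace{7mm}}

\title{Short Proofs for Equivalence and Minimisation\\ of $\Q$-Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

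\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives short proofs of the complexity bounds of Kiefer,
Murawski, Ouaknine, Wachter and Worrell for automata with rational
weights.  Call a word essential if its transition matrix is not a
linear combination of the matrices of earlier words.  An $n$-state
automaton has at most $n^2$ essential words, and their factors are
again essential.  From this we obtain a deterministic $\NC$ procedure
that decides whether two automata are equivalent and, if they are not,
returns the least word on which they differ.  The same words yield a
minimal automaton and a test for minimality in $\NC$.  Finally, we use
them to reduce equivalence of $\Q$-weighted visibly pushdown automata
to polynomial identity testing, and we give a direct reduction in the
other direction.  The only result that we assume is that matrix
products, ranks and inverses can be computed in $\NC$.
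\end{abstract}

\section{Introduction}

Weighted automata over a field go back to
Sch\"utzenberger~\cite{Schutzenberger}.  Two such automata are
equivalent if every word has the same weight in both.  Over $\Q$ this
can be decided in polynomial time~\cite{Schutzenberger,Tzeng92} and
even in $\NC$~\cite{Tzeng96}.  The parallel test adds up the squares of
the differences in weight, and so does not exhibit a word on which the
automata differ.

The main theorem of Kiefer, Murawski, Ouaknine, Wachter and
Worrell~\cite[Section~3.2]{KMOWW} is that one can decide equivalence,
and output such a counterexample when there is one, in randomised $\NC$
($\RNC$).  Their paper has two companion results.  The first is that
minimality is decidable in $\NC$ and that an equivalent minimal
automaton is computable in $\RNC$.  The second is that equivalence of
$\Q$-weighted visibly pushdown automata (VPA) is logspace equivalent to
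arithmetic circuit identity testing ($\ACIT$).  In this paper we prove
all three, without randomisation, from one elementary observation.  We
do not revisit the applications of equivalence testing to reward
automata given in~\cite{KMOWW}.

The observation concerns the words whose transition matrices are not
spanned by those of earlier words.  There are few such words, they are
closed under taking factors, and the least counterexample is one of
them.  Closure under factors is familiar from the normal words of
noncommutative Gr\"obner bases~\cite{Bergman}, and prefix-closed sets of
words underlie the classical sequential algorithms
(see~\cite{Kiefer20}).  Our contribution is to show that the proofs of
the above complexity bounds need little else.

Section~\ref{sec:equiv} treats the main theorem.  The proof
in~\cite{KMOWW} starts from a bound on the length of a shortest
counterexample, applies the Isolating Lemma~\cite{MVV87}, multiplies
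matrices of polynomials, and recovers each letter by perturbing the
random weights.  We instead replace a set of words $W$ by $WW$, discard
the redundant words, and repeat.  Closure under factors shows both that
this is correct and that logarithmically many rounds suffice.

The closest earlier work is that of Arvind, Joglekar and
Srinivasan~\cite[Proposition~2]{AJS09}, to whom we owe the idea of
multiplying two bases and selecting a basis among the products.  They
use it to test noncommutative algebraic branching programs for zeroness
in $\NC^3$; the search for a non-zero monomial of such a program is
studied in~\cite{AJ09}.  Whether counterexamples can be computed in
$\NC$ is left open in~\cite{KMOWW,Kiefer20}, but we regard a positive
answer as implicit in~\cite{AJS09}: invoke the length bound, unroll the
automaton into layered programs, and record words during the recursion
on intervals of layers.  Our argument needs no separate length bound, no
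unrolling and no recursion on intervals, and it finds the least
counterexample.

In Section~\ref{sec:min} we read off a minimal automaton from the same
set of words, using the classical Hankel
construction~\cite{CarlylePaz,Fliess}.  Minimisation was placed in $\NC$
by Kiefer, Maru\v{s}i\'c and Worrell~\cite{KMW17}; see
also~\cite{Kiefer20}.  That proof computes Gram matrices of the forward
and backward spaces by means of Kronecker products, a step that we can
omit.  Our circuits in Sections~\ref{sec:equiv} and~\ref{sec:min} have
depth $O(\log^3)$ in the input size, whereas the methods
of~\cite{KMOWW,KMW17} achieve $O(\log^2)$.  The theorems
of~\cite{KMOWW} assert membership in $\NC$ or $\RNC$, and so follow from
ours.

In Section~\ref{sec:vpa} we turn to VPA.  The reduction to $\ACIT$
in~\cite{KMOWW}, like its analogue for tree automata~\cite{MW15}, builds
product automata in order to evaluate a sum of squares.  We use neither.
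The essential words form a short straight-line program, a phenomenon
that for trees goes back to Seidl~\cite{Seidl90} (see~\cite{MW15}), and
we let the variables of the circuit select this program, in the manner
of a universal circuit~\cite{Raz10}.  For the converse we keep the idea
from~\cite{KMOWW} of an automaton supported on a single word, but we do
not need to remove subtractions from the circuit or to arrange it in
alternating layers.

\section{Preliminaries}

\subsection{Complexity Classes}

A function is in $\NC^k$ if it is computed by a logspace-uniform family
of Boolean circuits of polynomial size and depth $O(\log^k)$ in the
input size.  The union of these classes is $\NC$, which is contained in
its randomised counterpart $\RNC$.  Rational numbers are written as
fractions of binary integers, not necessarily in lowest terms.

\subsection{Linear Algebra}

We use the standard fact that the product of a list of rational
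matrices, the rank of a rational matrix, and the inverse of a
non-singular rational matrix are computable in
$\NC^2$~\cite{Csanky,IMR80,Cook85}.

To \emph{sift} a list of vectors is to delete each vector that lies in
the span of those before it.  The survivors form a basis of the span of
the list.  The $j$-th vector survives just when the first $j$ vectors
have greater rank than the first $j-1$.  All these ranks can be computed
in parallel, so sifting is in $\NC^2$.

\subsection{Words}

We order the words over a finite alphabet $\Sigma$ first by length and
then lexicographically.  Each word has finitely many predecessors, and
$v<u$ implies $xvy<xuy$.  We call $u$ a \emph{factor} of $xuy$.  For a
set of words $W$ we write $WW=\{uv : u,v\in W\}$.

\section{Equivalence of \texorpdfstring{$\Q$}{Q}-Weighted Automata}
\label{sec:equiv}

A \emph{$\Q$-weighted automaton} $\A=(n,\Sigma,M,\valpha,\veta)$ has
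$n\geq 1$ states, a matrix $M(\sigma)\in\Q^{n\times n}$ for each
$\sigma\in\Sigma$, a row vector $\valpha\in\Q^n$ and a column vector
$\veta\in\Q^n$.  Put $M(\varepsilon)=I$ and $M(uv)=M(u)M(v)$.  The
\emph{weight} of a word $w$ is $\A(w)=\valpha M(w)\veta$, and $\A$ is
\emph{zero} if all weights are $0$.  From automata $\B$ and $\C$ we
obtain a \emph{difference automaton}, with weights $\B(w)-\C(w)$, by
combining their matrices block-diagonally, concatenating their vectors,
and negating the initial vector of $\C$.  It is zero just when $\B$ and
$\C$ are equivalent.

\subsection{Essential Words}

Call a word $w$ \emph{essential} for $\A$ if $M(w)$ is not in the span
of $\{M(v): v<w\}$.  Let $E$ be the set of essential words.

\begin{proposition}\label{prop:essential}
\mbox{}
\begin{enumerate}
\item[(i)] $|E|\leq n^2$, and each $M(w)$ is in the span of
  $\{M(e): e\in E,\ e\leq w\}$.
\item[(ii)] Every factor of an essential word is essential.  In
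  particular, essential words have length less than $n^2$.
\item[(iii)] If $\A$ is not zero then the least word of non-zero weight
  is essential.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The matrices of the essential words are linearly independent, since
none is spanned by the earlier ones.  The second claim follows by
induction on $w$.

(ii) If $M(u)=\sum_{v<u}c_vM(v)$ then $M(xuy)=\sum_{v<u}c_vM(xvy)$, and
each $xvy$ precedes $xuy$.  So if $u$ is not essential then neither is
$xuy$.  The length bound holds because a word of length $k$ has $k+1$
prefixes.

(iii) If $M(w)=\sum_{v<w}c_vM(v)$ and $\A(v)=0$ for all $v<w$, then
$\A(w)=0$.
\end{proof}

\subsection{Algorithm Based on Repeated Squaring}

For a finite set of words $C$, let $\sift(C)$ consist of the words whose
matrices survive when we list $M(w)$, $w\in C$, in increasing order of
$w$ and sift the list.  The algorithm is shown in
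Figure~\ref{fig:essential}.

\begin{figure}[ht]
\begin{minipage}{\textwidth}
\textbf{Algorithm Essential-Words}\\[1ex]
\textbf{Input:} Automaton $\A=(n,\Sigma,M,\valpha,\veta)$\\[1ex]
$W$ := $\sift(\{\varepsilon\}\cup\Sigma)$\\
repeat $\lceil 2\log_2 n\rceil$ times\\
\ind $W$ := $\sift(WW)$\\
return $W$
\end{minipage}
\caption{Algorithm for computing the essential words}
\label{fig:essential}
\end{figure}

\begin{proposition}\label{prop:compute}
Algorithm \textup{\textbf{Essential-Words}} computes $E$ in $\NC^3$.
\end{proposition}
\begin{proof}
Let $E_\ell$ be the set of essential words of length at most $\ell$.  If
$E_\ell\subseteq C\subseteq\Sigma^{\leq\ell}$ then $\sift(C)=E_\ell$.
Indeed, for $w\in C$ all essential words before $w$ lie in $C$.  So by
Proposition~\ref{prop:essential}(i) the words of $C$ before $w$ span the
same space of matrices as all words before $w$, and $w$ survives just
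when it is essential.

Thus initially $W=E_1$.  Proposition~\ref{prop:essential}(ii) gives
$E_{2\ell}\subseteq E_\ell E_\ell\subseteq\Sigma^{\leq 2\ell}$, so each
round turns $E_\ell$ into $E_{2\ell}$.  At the end $\ell\geq n^2$, and
hence $W=E$.

A round sorts at most $n^4$ words of length less than $2n^2$, computes
their matrices from the input, and sifts them.  This is in $\NC^2$, as
is the initial step, and there are $O(\log n)$ rounds.
\end{proof}

Now compute the essential words of a difference automaton and evaluate
their weights in parallel.  By Proposition~\ref{prop:essential}(iii),
either all these weights are $0$ and the automaton is zero, or the first
essential word of non-zero weight is the least counterexample.  This
proves the main theorem, in a deterministic form.

\begin{theorem}\label{thm:equiv}
There is an $\NC$ procedure that decides whether two given $\Q$-weighted
automata are equivalent and, if they are not, outputs the least word to
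which they assign different weights.
\end{theorem}

\section{Minimisation of \texorpdfstring{$\Q$}{Q}-Weighted Automata}
\label{sec:min}

An automaton $\A=(n,\Sigma,M,\valpha,\veta)$ is \emph{minimal} if every
equivalent automaton has at least $n$ states.  For a word $u$ define
$\A_u:\Sigma^*\to\Q$ by $\A_u(v)=\A(uv)$.  Let $\mathsf{R}$ be the span
of these functions and let $d=\dim\mathsf{R}$.  Every function in
$\mathsf{R}$ has the form
\begin{equation}\label{eq:residual}
v\mapsto \vx M(v)\veta \qquad\text{for some row vector } \vx\in\Q^n ,
\end{equation}
so $d\leq n$.  Since $\mathsf{R}$ depends only on the weights of words,
every automaton equivalent to $\A$ has at least $d$ states.

\begin{theorem}\label{thm:min}
Given a $\Q$-weighted automaton, one can in $\NC$ compute an equivalent
minimal automaton and decide whether the given automaton is minimal.
\end{theorem}
\begin{proof}
Compute $E$ by Proposition~\ref{prop:compute}.  The matrices $M(e)$,
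$e\in E$, span all matrices $M(w)$.  Hence the functions $\A_e$,
$e\in E$, span $\mathsf{R}$, and by~\eqref{eq:residual} a function in
$\mathsf{R}$ is determined by its values on $E$.  We may therefore
represent $\A_u$ by the row vector $h(u)=(\A(ue))_{e\in E}$ without
changing any linear relation.  Sifting the list $h(e)$, $e\in E$, gives
words $u_1,\ldots,u_d$ such that $\A_{u_1},\ldots,\A_{u_d}$ is a basis of
$\mathsf{R}$.  If $d=0$ we output a zero automaton with one state.
Otherwise define $\vbeta\in\Q^d$, $N(\sigma)\in\Q^{d\times d}$ and
$\vzeta\in\Q^d$ by
\[
\A_\varepsilon=\sum_j\vbeta_j\,\A_{u_j},\qquad
\A_{u_i\sigma}=\sum_j N(\sigma)_{ij}\,\A_{u_j},\qquad
\vzeta_j=\A(u_j).
\]
These are computable in $\NC$: if $H$ has rows $h(u_1),\ldots,h(u_d)$,
then the coordinates of $\A_u$ in the basis are $h(u)H^T(HH^T)^{-1}$.

Since $\A_{w\sigma}(v)=\A_w(\sigma v)$, induction on $|w|$ gives
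$\A_w=\sum_j(\vbeta N(w))_j\,\A_{u_j}$.  Evaluating at $\varepsilon$ we
get $\A(w)=\vbeta N(w)\vzeta$.  So $(d,\Sigma,N,\vbeta,\vzeta)$ is
equivalent to $\A$, and it is minimal by the lower bound above.
Finally, $\A$ is minimal just when $n=\max(d,1)$.
\end{proof}

\section{Pushdown Automata and Arithmetic Circuits}
\label{sec:vpa}

Let $\Sigma$ be partitioned into \emph{calls} $\Sigma_c$, \emph{returns}
$\Sigma_r$ and \emph{internal letters} $\Sigma_{\mathit{int}}$, as
in~\cite{AM04}.  The \emph{well-matched} words form the least set that
contains $\varepsilon$ and the internal letters and, along with $u$ and
$v$, contains $uv$ and $aub$ for all $a\in\Sigma_c$ and $b\in\Sigma_r$.

A \emph{$\Q$-weighted VPA} $\A$ with $n$ states has vectors $\valpha$ and
$\veta$ as before, a finite stack alphabet $\Gamma$, and rational
$n\times n$ matrices $M_c(a,\gamma)$, $M_r(b,\gamma)$ and $M(\iota)$.
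These give the weights of the transitions that push $\gamma$ on a call
$a$, pop $\gamma$ on a return $b$, and read an internal letter $\iota$,
respectively.  The matrix of a well-matched word is determined by
$M(\varepsilon)=I$, $M(uv)=M(u)M(v)$ and
\[
M(aub)=\Phi_{a,b}(M(u)),\qquad\text{where}\quad
\Phi_{a,b}(X)=\sum_{\gamma\in\Gamma}M_c(a,\gamma)\,X\,M_r(b,\gamma).
\]
Again $\A(w)=\valpha M(w)\veta$.  Equivalence and zeroness refer to
well-matched words only.  The difference automaton is formed as in
Section~\ref{sec:equiv}, over the union of the two stack alphabets.

An \emph{arithmetic circuit} has input gates labelled by $0$, $1$ or
variables, binary gates labelled by $+$, $-$ or $*$, and a designated
output gate.\footnote{If the output is required to be the only gate of
outdegree $0$, add $0*g$ to it for every other such gate $g$.}  The
\emph{height} of a gate is the length of a longest path to it from an
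input.  The problem $\ACIT$ asks whether the output is the zero
polynomial.

\begin{proposition}\label{prop:to-acit}
Equivalence of $\Q$-weighted VPA reduces to $\ACIT$ in logarithmic
space.
\end{proposition}
\begin{proof}
It suffices to test whether a VPA $\A$ with $n$ states is zero.
Multiplying all its entries by the product $D$ of their denominators
multiplies $\A(w)$ by $D^{|w|+2}$.  So we may assume that the entries are
integers, each a product of binary numbers from the input and thus given
by a small circuit.

For $j=1,\ldots,n^2$, let $X_j$ be the linear combination of the matrices
\[
I,\qquad M(\iota),\qquad X_pX_q,\qquad \Phi_{a,b}(X_p)
\qquad(\iota\in\Sigma_{\mathit{int}},\ a\in\Sigma_c,\ b\in\Sigma_r,\
p,q<j)
\]
in which every coefficient is a fresh variable.  With further variables
$y_j$, put $P=\sum_j y_j\,\valpha X_j\veta$.  These equations describe a
circuit for $P$ of polynomial size, which can be written down using a
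fixed number of counters.  We claim that $P\equiv 0$ if and only if $\A$
is zero.

The span of the matrices of well-matched words is closed under products
and under each $\Phi_{a,b}$.  It therefore contains the value of each
$X_j$ at any rational point.  So if $\A$ is zero then $P$ vanishes at
all rational points, and $P\equiv 0$.

Conversely, suppose that $\A$ is not zero.  Define essential words as in
Section~\ref{sec:equiv}, but among well-matched words only, and list them
as $e_1<e_2<\cdots$.  Parts (i) and (iii) of
Proposition~\ref{prop:essential} hold with the same proofs, so there are
at most $n^2$ of them and $\A(e_k)\neq 0$ for some $k$.  As in part~(ii),
since products are bilinear and $\Phi_{a,b}$ is linear, if $uv$ or $aub$
is essential then so are its well-matched constituents $u,v$ or $u$.
Hence each $e_j$ is $\varepsilon$, an internal letter, $e_pe_q$ or
$ae_pb$, with $p,q<j$.  For $j=1,\ldots,k$ set the corresponding
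coefficient in $X_j$ to $1$.  Set $y_k$ to $1$ and all other variables to
$0$.  Then $X_j=M(e_j)$ for $j\leq k$, and $P$ takes the value
$\A(e_k)\neq 0$.
\end{proof}

\begin{proposition}\label{prop:from-acit}
$\ACIT$ reduces to equivalence of $\Q$-weighted VPA in logarithmic
space, even over an alphabet with just one call $c$ and one return $r$.
\end{proposition}
\begin{proof}
We first eliminate the variables by Kronecker substitution, as
in~\cite{ABKM09}.  Let the circuit have $s$ gates and variables among
$x_1,\ldots,x_s$, and put $K=2^s$.  By induction, a gate of height $t$
computes a polynomial of degree at most $2^t$ whose coefficients have
absolute values summing to at most $2^{2^t}$.  So the output has degree
less than $K$ and coefficients less than $2^K$ in absolute value.  The
substitution $x_i:=2^{K^i}$ sends its monomials to distinct powers of
$2^K$.  A non-zero output stays non-zero, because the coefficient of the
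lowest power is not divisible by $2^K$.  The number $2^{K^i}$ is obtained
from $1+1$ by $si$ squarings.

Now let the circuit have no variables and $m$ gates, among them an input
gate $\mathbf{1}$ labelled~$1$.  Define a bilinear map $Q$ on vectors
indexed by gates by
\[
Q(\vx,\vy)_g=
\begin{cases}
\vx_h\,\vy_k & \text{if } g=h*k,\\
(\vx_h\pm\vx_k)\,\vy_{\mathbf{1}} & \text{if } g=h\pm k,\\
\lambda\,\vx_{\mathbf{1}}\,\vy_{\mathbf{1}} & \text{if $g$ is an input
labelled } \lambda\in\{0,1\},
\end{cases}
\]
and write $Q(\vx,\vy)_g=\sum_{h,k}q_{g,h,k}\,\vx_h\vy_k$.  Let $\vz_0$ be
the characteristic vector of the inputs labelled~$1$, and let
$\vz_{t+1}=Q(\vz_t,\vz_t)$.  By induction, $\vz_t$ holds the value of
every gate of height at most $t$.  So $\vz_m$ holds the values of all
gates.

The states of the VPA, which are also its stack symbols, are the pairs
$(g,t)$ with $g$ a gate and $0\leq t\leq m$.  The final vector $\veta$
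equals $\vz_0$ on the states $(g,0)$ and is $0$ elsewhere.  There are two
kinds of transition.
\begin{itemize}
\item On $c$, go from $(g,t+1)$ to $(h,t)$ and push $(k,t)$, with weight
  $q_{g,h,k}$.
\item On $r$, in any state $p$, pop a symbol $\gamma$ and go to the state
  $\gamma$, with weight $\veta_p$.
\end{itemize}
Let $f_t(w)$ be the part of $M(w)\veta$ indexed by the states $(g,t)$.
Every non-empty well-matched word is uniquely of the form $curv$ with $u$
and $v$ well-matched, and the second rule gives
$M(curv)\veta=\sum_\gamma M_c(c,\gamma)\,M(u)\veta\cdot(M(v)\veta)_\gamma$.
By the first rule, therefore,
\[
f_0(\varepsilon)=\vz_0,\qquad f_0(curv)=f_{t+1}(\varepsilon)=0,\qquad
f_{t+1}(curv)=Q(f_t(u),f_t(v)).
\]
Put $w_0=\varepsilon$ and $w_{t+1}=c\,w_t\,r\,w_t$.  By induction on $t$
we have $f_t(w_t)=\vz_t$, and $f_t(w)=0$ for $w\neq w_t$.  Let $\valpha$
be the unit vector at $(o,m)$, where $o$ is the output gate.  Then $w_m$
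has the value of the circuit as its weight, and all other words have
weight $0$.  So the circuit outputs $0$ just when this VPA is equivalent
to a zero VPA.  Both steps of the construction need only a fixed number
of counters.
\end{proof}

Together the two propositions give the last of the three results.

\begin{theorem}\label{thm:vpa}
Equivalence of $\Q$-weighted VPA and $\ACIT$ are logspace equivalent.
\end{theorem}

\section{Conclusion}

Counterexamples, minimal automata and the reduction of VPA equivalence to
identity testing all come from one small set of words that is closed
under decomposition.  For finite automata this set can be computed by
repeated squaring.  For VPA its members may be exponentially long, and
the variables of a circuit select them instead.

The decision version of equivalence for finite $\Q$-weighted automata is
complete for the class $\mathbf{C}_{=}\mathbf{L}\subseteq\NC^2$~\cite{CS25}.
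Our procedure for counterexamples is in $\NC^3$, while that
of~\cite{KMOWW} is in $\RNC^2$.  We do not know whether a counterexample
can be found deterministically in $\NC^2$.

\end{document}
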